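\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\mcal}{{\mathcal M}}
\newcommand{\ecal}{{\mathcal E}}
\newcommand{\bcal}{{\mathcal B}}
\newcommand{\I}{{\mathbf I}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bM}{{\mathbf M}}
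\newcommand{\bP}{{\mathbf P}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bW}{{\mathbf W}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\vp}{{\mathbf p}}
\newcommand{\vc}{{\mathbf c}}
\newcommand{\vr}{{\mathbf r}}
\newcommand{\vf}{{\mathbf f}}
\newcommand{\vm}{{\mathbf m}}
\newcommand{\out}{{\mathrm{out}}}
\newcommand{\band}{{\mathrm{band}}}
\newcommand{\void}{{\mathrm{void}}}
\newcommand{\dbar}{\overline{\partial}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newenvironment{rem}{\par\medskip\noindent{\it Remark:\/} }{\par\medskip}
\newenvironment{defin}{\par\medskip\noindent{\it Definition:\/} }{\par\medskip}

\begin{document}

\title[A Short Proof of Discrete Orthogonal Polynomial Asymptotics]
{A Short Proof of the Uniform Asymptotics for Discrete Orthogonal Polynomials on a Regular Infinite Lattice}
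\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Bleher and Liechty on polynomials orthogonal on the lattice $\frac1N\Z$ with the weight $e^{-NV(x)}$. It covers any number of bands, voids and saturated regions, and gives the error $O(N^{-1})$. The weighted polynomial is written as a sum of two functions analytic in a strip, and an involution of this pair turns saturated regions into voids. All the error estimates come from one application of the Cauchy--Pompeiu formula. No contour deformations, sectorial parametrices or singular integral equations are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a positive integer, $L_N=\frac1N\Z$, and $w_N(x)=e^{-NV(x)}$. The potential $V$ is real on $\R$ and analytic in a strip $|\Im z|<\ep_0$, and
\begin{equation}\label{growth}
\frac{\Re V(z)}{\log(1+|z|^2)}\to+\infty \qquad\text{as } z\to\infty \text{ in this strip.}
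\end{equation}
The monic polynomials $P_n$, $\deg P_n=n$, and the numbers $h_n$, $b_n$, $\ga_n^2=h_n/h_{n-1}$ are defined by
\begin{equation}\label{orth}
\sum_{x\in L_N}P_m(x)P_n(x)w_N(x)=h_n\de_{mn},\qquad
xP_n=P_{n+1}+b_nP_n+\ga_n^2P_{n-1}.
\end{equation}
For potentials with a regular equilibrium measure, Bleher and Liechty \cite[Theorems 4.1--4.6]{BL} found the large $N$ behavior of $h_N$, $h_{N-1}$, $\ga_N^2$, $b_{N-1}$ and $P_N(z)$. We prove all six of their theorems under the same hypotheses. A few misprints in the formulae are corrected; they are listed in Section \ref{results}.

The closest earlier works all use the steepest descent method of Deift and Zhou \cite{DZ} for Riemann--Hilbert problems.
\begin{enumerate}
\item Deift, Kriecherbauer, McLaughlin, Venakides and Zhou \cite{DKMVZ} treated continuous weights. We take from them the $g$-function, the matrix of theta functions, and the way in which this matrix is matched with Airy functions.
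\item Baik, Kriecherbauer, McLaughlin and Miller \cite{BKMM} treated finite lattices, and \cite{BL} adapts their scheme to $L_N$. In \cite{BL} an interpolation problem is converted to a jump problem on a system of lines and segments, and this problem is transformed three times. Four Airy parametrices are constructed, each in four sectors, and a singular integral equation is solved by iteration.
\item Wang and Wong \cite{WW} and Lin and Wong \cite{LW} reduced the number of asymptotic regions for two classical families. In \cite{WW} one matrix built from $\Ai$ and $\Bi$ serves both turning points, after a permutation of rows and columns. The jump problem and its case-by-case analysis remain.
\end{enumerate}

Our proof has three steps. First, we split the weighted polynomials into two functions $\vf_+$ and $\vf_-$ which are analytic in the whole strip and conjugate on $\R$. Second, we divide by the expected asymptotics on a few overlapping rectangles. Each quotient is real on $\R$, so it continues analytically across $\R$, and there are no jumps. At an edge of a band the divisor is one analytic matrix. The involution
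\[
(\vf_+,\vf_-)\mapsto(e^{-i\pi Nz}\vf_-,\,e^{i\pi Nz}\vf_+)
\]
reduces saturated regions and their edges to voids and their edges. Third, the quotients agree on the overlaps up to a factor $\I+O(N^{-1})$, and the Cauchy--Pompeiu formula shows that each of them is $\I+O(N^{-1})$.

Several ingredients of these steps are borrowed. The pairing of a polynomial with its Cauchy transform is due to Fokas, Its and Kitaev \cite{FIK}, and on a lattice to Borodin and Boyarchenko \cite{BoB}. Poles are cancelled by trigonometric factors in \cite{KMM}, \cite{BKMM} and \cite{BL}; up to normalization, $\vf_-$ and $\vf_+$ occur in \cite{BL}, each in one half-plane. The involution is a local form of the particle--hole duality on finite lattices \cite{Bor}, \cite{BKMM}. The third step is the classical partition of unity argument for the Cousin problem. Related devices are the $\dbar$-method of McLaughlin and Miller \cite{MM} and the elementary estimates for analytic jumps of Aptekarev \cite{Apt} and Kuijlaars \cite{Kui2}.

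No result of \cite{BL} is used. We quote the structure theorem for the equilibrium measure, which is needed to state the hypothesis, and classical facts on theta functions and Airy functions.

\section{Equilibrium Measure}\label{equilibrium}

Among the probability densities on $\R$ which are bounded by $1$, exactly one minimizes
\[
\iint\log\frac1{|x-t|}\,\rho(x)\rho(t)\,dx\,dt+\int V(x)\rho(x)\,dx .
\]
We denote it by $\rho$, and call $\rho(x)dx$ the equilibrium measure. It has compact support. Put
\begin{equation}\label{Lphi}
L(x)=\int\log|x-t|\,\rho(t)\,dt,\qquad \phi(x)=\int_x^\infty\rho(t)\,dt,\qquad \hat\rho=1-\rho .
\end{equation}
There is a constant $l$ such that $2L-V\ge l$ on $\supp\rho$ and $2L-V\le l$ on $\supp\hat\rho$; see \cite{DS}, \cite{Kui}. Let $I^0$, $I^+$, $I^-$ be the subsets of $\R$ on which $2L-V-l$ is zero, positive and negative, respectively.

\begin{theo}[Kuijlaars \cite{Kui}]
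The density $\rho$ is continuous. Each of $I^\pm$ is a finite union of open intervals, with $\rho=0$ on $I^-$ and $\rho=1$ on $I^+$. On $I^0$ we have $\pi\rho=\sqrt{q_1}$ and $\pi\hat\rho=\sqrt{q_2}$, where $q_1$ and $q_2$ are real analytic in the interiors of $I^0\cup I^-$ and $I^0\cup I^+$, respectively.
\end{theo}

Write $I^0=[\al_1,\be_1]\cup\dots\cup[\al_q,\be_q]$, with disjoint intervals in increasing order, and let $J_j=(\be_j,\al_{j+1})$ for $0\le j\le q$, where $\be_0=-\infty$ and $\al_{q+1}=+\infty$.

\begin{defin}
The intervals $(\al_j,\be_j)$ are the {\it bands}, and their endpoints are the {\it edges}. The interval $J_j$ is a {\it void} if it lies in $I^-$ and a {\it saturated region} if it lies in $I^+$. The equilibrium measure is {\it regular} if $\al_j<\be_j$ for all $j$, if $0<\rho<1$ on the bands, and if $q_1$ has a simple zero at each edge of a void and $q_2$ has a simple zero at each edge of a saturated region.
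\end{defin}

This is the regularity condition of \cite{BL}, and it is assumed from now on. By \eqref{growth}, $J_0$ and $J_q$ are voids.

\section{The $g$-function}\label{gfun}

We work in the closed upper half-plane and write $z=x+iy$. Values on $\R$ are always boundary values from above. Let
\begin{equation}\label{gdef}
g(z)=\int\log(z-t)\rho(t)\,dt,\qquad S=g-\frac{V+l}2,\qquad \hat S=-S-i\pi z,
\end{equation}
with the principal logarithm. The functions $S$ and $\hat S$ are continuous for $0\le y<\ep_0$ and analytic for $0<y<\ep_0$. For $0\le j\le q$ set
\begin{equation}\label{Omj}
\Om_j=\begin{cases}2\pi\phi(x)&\text{if $J_j$ is a void,}\\
2\pi\phi(x)+2\pi x&\text{if $J_j$ is saturated,}\end{cases}
\end{equation}
where $x$ is any point of $J_j$.

\medskip
{\bf Properties of $S$ and $\hat S$:}
\begin{enumerate}
\item On $\R$ we have $S=L-\frac12(V+l)+i\pi\phi$. Hence $S$ and $\hat S$ are imaginary on $I^0$, with derivatives $-i\pi\rho$ and $-i\pi\hat\rho$ along the bands, and
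\begin{equation}\label{gaps}
\begin{aligned}
&\Re S<0,\quad \Im S=\Om_j/2 &&\text{on a void } J_j,\\
&\Re\hat S<0,\quad \Im\hat S=-\Om_j/2 &&\text{on a saturated region } J_j .
\end{aligned}
\end{equation}
\item The derivative $\partial_y\Re g$ is $\pi$ times the Poisson integral of the continuous function $\rho$, and $\partial_y\Re V$ vanishes on $\R$. So as $y\to+0$, locally uniformly in $x$,
\begin{equation}\label{poisson}
\begin{aligned}
\Re S(x+iy)&=\Re S(x)+\pi y\,(\rho(x)+o(1)),\\
\Re\hat S(x+iy)&=\Re\hat S(x)+\pi y\,(\hat\rho(x)+o(1)).
\end{aligned}
\end{equation}
\item Since $g(z)=\log z+O(z^{-1})$, condition \eqref{growth} gives
\begin{equation}\label{far}
\Re S(z)\le-\log(2+|z|)\qquad\text{for large } |z|,\quad 0\le y<\ep_0 .
\end{equation}
\item Let $a$ be an edge. Put $\sg=1$ if $a$ is the right endpoint of a band and $\sg=-1$ if it is the left one. If $a$ borders a void, define on the band
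\begin{equation}\label{psi}
\psi_a(x)=-\Big|\frac{3\pi}2\int_a^x\rho(t)\,dt\Big|^{2/3}.
\end{equation}
If $a$ borders a saturated region, use $\hat\rho$ in place of $\rho$. By regularity, the integrand is $|t-a|^{1/2}$ times a function which is analytic and positive at $a$. Therefore $\psi_a$ is $\sg(x-a)$ times such a function, and it is conformal on a closed disk $D_a$ centered at $a$. We take the disks $D_a$ disjoint and inside the strip. In the upper half of $D_a$ we have $0\le\sg\arg\psi_a\le\pi$, which fixes the powers of $\psi_a$. In this half-disk,
\begin{equation}\label{psiS}
\tfrac23\psi_a(z)^{3/2}=\begin{cases}S(a)-S(z)&\text{if $a$ borders a void,}\\
\hat S(a)-\hat S(z)&\text{if $a$ borders a saturated region,}\end{cases}
\end{equation}
because the two sides agree on the band by property (1).
\end{enumerate}

\section{Main Results}\label{results}

Put $\Om_{j,N}=N\Om_j$ if $J_j$ is a void and $\Om_{j,N}=N\Om_j+\pi$ if $J_j$ is saturated. Thus $\Om_{0,N}=2\pi N$ and $\Om_{q,N}=0$. Let $\Om_N=(\Om_{1,N},\dots,\Om_{q-1,N})$.

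Let $\mathcal R$ be the Riemann surface of $\sqrt{R(z)}$, where $R(z)=\prod_{j=1}^q(z-\al_j)(z-\be_j)$. Its sheets are cut along $I^0$, and $\sqrt{R(z)}\sim z^q$ on the first sheet. Let $e_1,\dots,e_{q-1}$ be the standard basis of $\C^{q-1}$. Define the vector $\om=(\om_1,\dots,\om_{q-1})$ of holomorphic differentials on $\mathcal R$, and the vectors $\tau_j$, by
\begin{equation}\label{periods}
2\int_{\al_{j+1}}^{\be_j}\om=e_j,\qquad \tau_j=2\sum_{k=1}^j\int_{\al_k}^{\be_k}\om,\qquad 1\le j\le q-1,
\end{equation}
with integration on the first sheet. These are the periods of $\om$ in a canonical homology basis. Each $\om_k$ is $dz/\sqrt{R(z)}$ times a real polynomial of degree at most $q-2$. If $\tau$ is the matrix with columns $\tau_j$, then $-i\tau$ is real, symmetric and positive definite \cite{FK}. The theta function
\[
\theta(s)=\sum_{m\in\Z^{q-1}}e^{2\pi i(m,s)+\pi i(m,\tau m)}
\]
is entire, even and $\Z^{q-1}$-periodic, and $\theta(s+\tau_j)=e^{-2\pi is_j-\pi i\tau_{jj}}\theta(s)$. For real $s$, Poisson summation turns the series into a sum of Gaussians, so $\theta(s)>0$. Hence for real $s$ the ratio
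\begin{equation}\label{Theta}
\Theta(s)=\frac{\theta\big(s+\frac{\Om_N}{2\pi}\big)}{\theta(s)}
\end{equation}
lies between two positive constants independent of $N$. For $q=1$ we set $\theta=\Theta=1$.

For $z\notin[\al_1,\be_q]$ on the first sheet, let
\[
u(z)=\int_{\be_q}^z\om=u_\infty+\frac{u'_\infty}z+O(z^{-2}),\qquad
\ga(z)=\prod_{j=1}^q\Big(\frac{z-\al_j}{z-\be_j}\Big)^{1/4},\quad \ga(\infty)=1 .
\]
On a bounded interval $J_j$ the function $\ga$ runs from $+\infty$ to $0$, so it equals $1$ at a point $x_j\in J_j$. This point is unique, since $\ga^4=1$ is an equation of degree $q-1$. The vectors $u_\infty$ and
\[
d=\sum_{j=1}^{q-1}\int_{\be_j}^{x_j}\om
\]
are real. Define
\begin{equation}\label{M12}
\mcal_1=\frac{\ga+\ga^{-1}}2\,\frac{\Theta(d+u)}{\Theta(d+u_\infty)},\qquad
\mcal_2=\frac{\ga-\ga^{-1}}2\,\frac{\Theta(d-u)}{\Theta(d+u_\infty)} .
\end{equation}

In the following theorems $V$ satisfies \eqref{growth}, its equilibrium measure is regular, and $N\to\infty$.

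\begin{theo}[Recurrence coefficients]\label{coeff}
With $\Lambda=\sum_{j=1}^q(\be_j-\al_j)$,
\begin{align*}
h_N&=\frac{\pi N\Lambda}2\,e^{Nl}\,\frac{\Theta(d-u_\infty)}{\Theta(d+u_\infty)}\,\big[1+O(N^{-1})\big],\\
h_{N-1}&=\frac{8\pi N}{\Lambda}\,e^{Nl}\,\frac{\Theta(-u_\infty-d)}{\Theta(u_\infty-d)}\,\big[1+O(N^{-1})\big],\\
\ga_N^2&=\frac{\Lambda^2}{16}\,\frac{\Theta(d-u_\infty)\,\Theta(u_\infty-d)}{\Theta(d+u_\infty)\,\Theta(-u_\infty-d)}+O(N^{-1}),\\
b_{N-1}&=\frac1{2\Lambda}\sum_{j=1}^q(\be_j^2-\al_j^2)
+\Big(\frac{\nabla\Theta(u_\infty-d)}{\Theta(u_\infty-d)}-\frac{\nabla\Theta(u_\infty+d)}{\Theta(u_\infty+d)},\,u'_\infty\Big)+O(N^{-1}).
\end{align*}
\end{theo}

\begin{theo}[Voids and the complex plane]\label{voids}
Uniformly on compact subsets of $\C\setminus\supp\rho$,
\[
P_N(z)=e^{Ng(z)}\big[\mcal_1(z)+O(N^{-1})\big].
\]
\end{theo}

\begin{theo}[Bands]\label{bands}
Uniformly on compact subsets of a band,
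\[
P_N(x)=2e^{\frac N2(V(x)+l)}\Big[\Re\big(e^{i\pi N\phi(x)}\mcal_1(x)\big)+O(N^{-1})\Big].
\]
\end{theo}

\begin{theo}[Saturated regions]\label{satreg}
For each compact subset of a saturated region $J_j$ there is $c>0$ such that, uniformly on this subset,
\[
P_N(x)=e^{NL(x)}\Big[2\sin(\pi Nx)\Big(\Im\big(e^{iN\Om_j/2}\mcal_1(x)\big)+O(N^{-1})\Big)+O(e^{-cN})\Big].
\]
\end{theo}

Let $a$ be a finite endpoint of $J_j$, so that $\sg=1$ if $a=\be_j$ and $\sg=-1$ if $a=\al_{j+1}$. Put $\zeta=N^{2/3}\psi_a(z)$, and for $\Im z>0$ let
\begin{equation}\label{Ecal}
\ecal_\pm(z)=\psi_a(z)^{\pm1/4}\Big(e^{i\Om_{j,N}/2}\mcal_1(z)\pm\sg e^{-i\Om_{j,N}/2}\mcal_2(z)\Big).
\end{equation}
We will see that $\ecal_\pm$ continue analytically to $D_a$, with $\ecal_\pm(\bar z)=\overline{\ecal_\pm(z)}$, and are bounded there uniformly in $N$.

\begin{theo}[Edges of voids]\label{band_void}
If $J_j$ is a void, there is $\ep>0$ such that, uniformly for $|z-a|<\ep$,
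\begin{align*}
P_N(z)=\sqrt\pi\,e^{\frac N2(V(z)+l)}\Big\{&N^{1/6}\Ai(\zeta)\big[\ecal_+(z)+O(N^{-1})\big]\\
&-N^{-1/6}\Ai'(\zeta)\big[\ecal_-(z)+O(N^{-1})\big]\Big\}.
\end{align*}
\end{theo}

\begin{theo}[Edges of saturated regions]\label{band_sat}
If $J_j$ is saturated, there is $\ep>0$ such that, uniformly for $|z-a|<\ep$,
\begin{align*}
P_N(z)=-\sg\sqrt\pi\,e^{\frac N2(V(z)+l)}\Big\{&N^{1/6}\bcal_1(z)\big[\ecal_+(z)+O(N^{-1})\big]\\
&+N^{-1/6}\bcal_2(z)\big[\ecal_-(z)+O(N^{-1})\big]\Big\},
\end{align*}
where
\begin{align*}
\bcal_1(z)&=\cos(\pi Nz)\Ai(\zeta)+\sg\sin(\pi Nz)\Bi(\zeta),\\
\bcal_2(z)&=\cos(\pi Nz)\Ai'(\zeta)+\sg\sin(\pi Nz)\Bi'(\zeta).
\end{align*}
\end{theo}

\begin{rem}
These are Theorems 4.1--4.6 of \cite{BL}, where $b_n$ is called $\be_n$. They differ from the text of the arXiv version in the following points.
\begin{enumerate}
\item The $A$-cycles in \eqref{periods} have the opposite orientation, which is the one that makes $-i\tau$ positive. Our $d$ differs from the one there by the period $2\sum_{j<q}u(\be_j)$, and this changes none of the formulae. The undefined vector $b$ in the formula there for $\be_{N-1}$ should read $d$.
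\item The factor $\sqrt\pi$ is missing there from the edge formulae. At the edges of a saturated region, $\psi_a$ must be formed from $1-\rho$, as it is in \cite[Section 11]{BL}, and the sign of $\mcal_2$ must be reversed. At $\al_{j+1}$ the sign of the second term must be reversed too. Without these corrections the edge formulae would contradict Theorems \ref{voids} and \ref{satreg} on $J_j$.
\item The factors $\psi_a^{\pm1/4}$ stand there outside the square brackets. The two forms are equivalent on compact subsets of the punctured disk. Ours, which has analytic coefficients as in \cite{BKMM}, is uniform at $z=a$ as well.
\end{enumerate}
\end{rem}

Section \ref{split} contains the splitting of the polynomials, and Section \ref{model} the properties of $\mcal_1$ and $\mcal_2$. The quotients are introduced in Sections \ref{quot} and \ref{edge} and estimated in Section \ref{glue}. The theorems are read off in Section \ref{proof}.

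\section{Splitting of the Polynomials}\label{split}

We write $(\mathbf a,\mathbf b)$ for the $2\times2$ matrix with columns $\mathbf a$ and $\mathbf b$, and $\sg_3=\diag(1,-1)$. Let
\[
\bP=\begin{pmatrix}P_N\\ \kappa P_{N-1}\end{pmatrix},\qquad \kappa=\frac{2\pi Ne^{Nl}}{h_{N-1}},\qquad
C\bP(z)=\sum_{t\in L_N}\frac{\bP(t)w_N(t)}{z-t},
\]
and in the strip $|\Im z|<\ep_0$ define
\[
\vp=e^{-\frac N2(V+l)}\bP,\qquad \vc=\frac i{2\pi N}\,e^{\frac N2(V-l)}\,C\bP,\qquad
\vr=\vc-\frac i2\cot(\pi Nz)\,\vp .
\]
At a node $t\in L_N$ the residue of $\vc$ is $i\vp(t)/(2\pi N)$, so $\vr$ has no poles. On $\R$ the vector $\vp$ is real and $\vr$ is imaginary. Therefore
\begin{equation}\label{fpm}
\vf_\pm=\tfrac12\vp\mp\vr\quad\text{are analytic in the strip, and}\quad \vf_-=\overline{\vf_+}\ \text{ on }\R .
\end{equation}
Put $\la=e^{i\pi Nz}$. Since $\frac i2\cot(\pi Nz)=\frac12+\frac{\la^2}{1-\la^2}$, we recover $\vp$, $\vr$, $\vc$ from $\vf_\pm$ by
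\begin{equation}\label{recover}
\vp=\vf_++\vf_-,\qquad \vr=\vf_--\tfrac12\vp,\qquad \vc=\vf_-+\frac{\la^2}{1-\la^2}\,\vp .
\end{equation}

Orthogonality enters through the matrix
\begin{equation}\label{T}
\bT=\Big(e^{-Ng}\bP,\ \frac i{2\pi N}e^{N(g-l)}C\bP\Big),
\end{equation}
which is analytic for $y>0$ and equals $(\vp,\vc)e^{-NS\sg_3}$ for $0\le y<\ep_0$. The polynomial $(z^{n+1}-t^{n+1})/(z-t)$ is monic of degree $n$ in $t$. So \eqref{orth} gives
\[
z^{n+1}\sum_{t\in L_N}\frac{P_n(t)w_N(t)}{z-t}=h_n+\sum_{t\in L_N}\frac{t^{n+1}P_n(t)w_N(t)}{z-t}.
\]
Fix $N$ and let $z\to\infty$ with $\dist(z,L_N)\ge\frac1{4N}$. The last sum tends to $0$ by dominated convergence, and hence
\begin{equation}\label{Tinf}
\bT\to\diag(1,i),\qquad z\bT_{12}\to\frac{ih_N}{2\pi Ne^{Nl}},\qquad z\bT_{21}\to\kappa .
\end{equation}

\section{Model Matrix}\label{model}

\begin{defin}
Let $U$ be a relatively open subset of the closed upper half-plane. A function is {\it symmetric} on $U$ if it is continuous on $U$, analytic in the interior of $U$, and real on $U\cap\R$.
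\end{defin}

By Schwarz reflection, a symmetric function extends analytically to the union of $U$ and its mirror image. In particular, if a function is symmetric in a punctured half-disk about $a$ and is $O(|z-a|^{-1/2})$, then its singularity at $a$ is removable.

Let $\mcal_k^*$ be obtained from $\mcal_k$ by changing $\Om_N$ to $-\Om_N$, that is, $\Theta(s)$ to $\Theta(-s)$. Set
\begin{equation}\label{M}
\bM=(\bM_1,\bM_2)=\begin{pmatrix}\mcal_1& i\mcal_2\\ \mcal_2^*& i\mcal_1^*\end{pmatrix}.
\end{equation}
Up to the left factor $\diag(1,i)$, this is the model solution of \cite{DKMVZ}. We verify its properties for completeness.

\begin{lem}\label{Mlem}
The matrix $\bM$ is analytic for $y>0$ and at $\infty$, and continuous up to $\R$ except at the edges. Moreover:
\begin{enumerate}
\item $|\bM|\le C(|\ga|+|\ga|^{-1})$, with $C$ independent of $N$.
\item On the bands, $\bM_2=\overline{\bM_1}$. On $J_j$, the column $e^{i\Om_{j,N}/2}\bM_1$ is real and the column $e^{-i\Om_{j,N}/2}\bM_2$ is imaginary.
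\item $\bM(\infty)=\diag(1,i)$ and $\det\bM=i$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $\om$ is real on each $J_j$ and imaginary on the bands. Its integral over $I^0$ vanishes by Cauchy's theorem. With $\tau_0=\tau_q=0$, equations \eqref{periods} thus give
\begin{equation}\label{ubar}
\bar u=u-\tau_j\ \text{ on } J_j,\qquad \bar u\equiv-u \pmod{\Z^{q-1}}\ \text{ on the bands},
\end{equation}
and $u(\be_j)=\frac12(\tau_j+e_j+\dots+e_{q-1})$ for $1\le j\le q-1$.

(1) For $q=1$ this is clear. For $q>1$ we use Riemann's theorem \cite[Section VI.3]{FK}. It provides a vector $K$ with the following property: if $\theta(u(Q)-v)$ does not vanish for all $Q\in\mathcal R$, then its zeros form the unique divisor $Q_1+\dots+Q_{q-1}$ with $\sum u(Q_j)\equiv v-K$ modulo periods. This applies to every real $v$, because the value at $Q=\be_q$ is $\theta(v)>0$. For $v=0$ the zeros are $\be_1,\dots,\be_{q-1}$, since each $u(\be_j)$ is an odd half-period. So $K\equiv-\sum u(\be_j)$, and for $v=d$ the zeros are the points $x_1,\dots,x_{q-1}$ of the first sheet.

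The change of sheets sends $u$ to $-u$. Hence on the first sheet $\theta(d+u)$ has no zeros, while $\theta(d-u)$ has only the simple zeros $x_j$, which are cancelled by $\ga-\ga^{-1}$. The numerators $\theta(d\pm u\pm\frac{\Om_N}{2\pi})$ are bounded uniformly in $N$ by periodicity. This proves (1) and the first sentence of the lemma.

(2) We have $\overline{\Theta(s)}=\Theta(\bar s)$ and $\Theta(s+\tau_j)=e^{-i\Om_{j,N}}\Theta(s)$. Also $\bar\ga=i\ga$ on the bands and $\bar\ga=\ga$ on $J_j$. So \eqref{ubar} gives
\begin{align*}
&\overline{\mcal_1}=i\mcal_2, &&\overline{\mcal_2}=i\mcal_1 &&\text{on the bands},\\
&\overline{\mcal_1}=e^{i\Om_{j,N}}\mcal_1, &&\overline{\mcal_2}=e^{-i\Om_{j,N}}\mcal_2 &&\text{on } J_j .
\end{align*}
The same holds for $\mcal_k^*$ with $-\Om_{j,N}$ in place of $\Om_{j,N}$, and (2) follows.

(3) The value at $\infty$ is read from \eqref{M12}. By (1) and (2), the function $-i\det\bM$ is symmetric away from the edges and is $O(|z-a|^{-1/2})$ at each edge $a$. It is therefore entire, and it tends to $1$ at infinity.
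\end{proof}

Thus $\bM$ and $\bM^{-1}$ are bounded, uniformly in $N$, outside any fixed neighborhood of the edges.

\section{Local Quotients and Duality}\label{quot}

For $0\le y<\ep_0$ let $\bW=(\bW_1,\bW_2)=\bM e^{NS\sg_3}$. By Lemma \ref{Mlem} and property (1) of $S$,
\begin{equation}\label{Wreal}
\begin{aligned}
&\bW_2=\overline{\bW_1}&&\text{on the bands},\\
&\bW_1\text{ is real and }\bW_2\text{ is imaginary}&&\text{on the voids}.
\end{aligned}
\end{equation}
Away from the edges define
\begin{equation}\label{Xdef}
\begin{aligned}
\bX_\band&=(\vf_+,\vf_-)\bW^{-1},&\qquad \bX_\void&=(\vp,\vr)\bW^{-1},\\
\bX_\out&=(\vp,\vc)\bW^{-1},& \bY&=(\vp,\vf_-)\bW^{-1}.
\end{aligned}
\end{equation}
On a band, conjugation exchanges the columns of both $(\vf_+,\vf_-)$ and $\bW$. So $\bX_\band$ is symmetric near the bands. On a void, conjugation changes the sign of the second column of both $(\vp,\vr)$ and $\bW$. So $\bX_\void$ is symmetric near the voids. The matrix $\bX_\out=\bT\bM^{-1}$ is analytic in the whole half-plane $y>0$. The matrix $\bY$ serves only to compare the other three. By \eqref{recover} and the identity $\la^2e^{2NS}=e^{-2N\hat S}$,
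\begin{align}
\bX_\band&=\bY\,\bM\begin{pmatrix}1&0\\-e^{-2NS}&1\end{pmatrix}\bM^{-1},\label{cb}\\
\bX_\void&=\bY\,\bM\begin{pmatrix}1&-\frac12e^{2NS}\\0&1\end{pmatrix}\bM^{-1},\label{cv}\\
\bX_\out&=\bY\,\bM\begin{pmatrix}1&(1-\la^2)^{-1}e^{-2N\hat S}\\0&1\end{pmatrix}\bM^{-1}.\label{co}
\end{align}

The {\it dual data} are $\hat S$ and
\begin{equation}\label{dual}
(\hat\vf_+,\hat\vf_-)=(\la^{-1}\vf_-,\la\vf_+),\qquad \hat\bM=(\bM_2,\bM_1).
\end{equation}
Taking the dual twice returns $S$, $\vf_\pm$ and $\bM$. A hat on any other object means that it is formed from the dual data, with $\hat\vp$, $\hat\vr$, $\hat\vc$ defined by \eqref{recover}. In particular,
\begin{equation}\label{What}
\hat\bW=\hat\bM e^{N\hat S\sg_3}=(\la^{-1}\bW_2,\la\bW_1).
\end{equation}

\begin{lem}\label{duality}
The statements \eqref{fpm}, \eqref{Wreal} and \eqref{cb}--\eqref{co} hold for the dual data, with saturated regions in place of voids. In particular, $\hat\bX_\void$ is symmetric near the saturated regions. Furthermore,
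\begin{equation}\label{cd}
\hat\bX_\band=\bX_\band,\qquad \hat\bX_\out=\bX_\out\,\bM(1-\la^2)^{-\sg_3}\bM^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Since $\bar\la=\la^{-1}$ on $\R$, the operation in \eqref{dual} and \eqref{What} takes conjugate columns to conjugate columns. This gives \eqref{fpm} and the first line of \eqref{Wreal}. On the closure of a saturated region $J_j$, \eqref{gaps} gives
\begin{equation}\label{satphase}
e^{N\hat S}=i\,e^{-i\Om_{j,N}/2}\,e^{N\Re\hat S},
\end{equation}
so the second line follows from Lemma \ref{Mlem}. The identities \eqref{cb}--\eqref{co} use only the definitions.

The matrices $(\hat\vf_+,\hat\vf_-)$ and $\hat\bW$ arise from $(\vf_+,\vf_-)$ and $\bW$ by the same column operation, so $\hat\bX_\band=\bX_\band$. By \eqref{recover}, $\la\hat\vp=\vf_-+\la^2\vf_+=(1-\la^2)\vc$, and dually $\la\vp=(1-\la^2)\hat\vc$. Hence $(\hat\vp,\hat\vc)$ arises by that column operation from $(\vp,\vc)(1-\la^2)^{-\sg_3}$, which gives the formula for $\hat\bX_\out$.
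\end{proof}

\section{The Quotient at an Edge Point}\label{edge}

Let $a$ be an edge of a void. In the upper half of $D_a$ put $\zeta=N^{2/3}\psi_a$ and $\xi=\frac23\zeta^{3/2}$. By \eqref{psiS},
\begin{equation}\label{m}
\bW=(\vm_1e^{-\xi},\ \sg i\,\vm_2e^{\xi}),\quad\text{where}\quad \vm_1=e^{NS(a)}\bM_1,\quad \vm_2=-\sg i\,e^{-NS(a)}\bM_2 .
\end{equation}
Here $|e^{NS(a)}|=1$. Set $\bE_\pm=\psi_a^{\pm1/4}(\vm_1\pm\vm_2)$, and to each solution $A$ of Airy's equation attach the column
\begin{equation}\label{G}
\bG[A]=\sqrt\pi\,\big(N^{1/6}A(\zeta)\,\bE_+-N^{-1/6}A'(\zeta)\,\bE_-\big).
\end{equation}
We use the two solutions $A_\pm=\frac12(\Ai\mp\sg i\Bi)$. They are conjugate on $\R$, and their sum is $\Ai$. Define
\begin{equation}\label{Xa}
\bX_a=(\vf_+,\vf_-)\,\big(\bG[A_+],\bG[A_-]\big)^{-1}.
\end{equation}

\begin{lem}\label{edgelem}
The functions $\bE_\pm$ and $\bX_a$ are symmetric in the upper half of $D_a$, including the point $a$, and $\bE_\pm$ are bounded there uniformly in $N$. If $F$ is a compact subset of this half-disk and $a\notin F$, then uniformly on $F$,
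\begin{align}
\bY&=\bX_a\,(\I+O(N^{-1}))&&\text{if $F$ does not meet the band},\label{ceY}\\
\bX_\band&=\bX_a\,(\I+O(N^{-1}))&&\text{if $\Re\psi_a\le0$ on $F$}.\label{ceb}
\end{align}
At an edge of a saturated region the same holds for the dual objects.
\end{lem}

\begin{proof}
On the void, $\psi_a>0$, and $\vm_1$, $\vm_2$ are real by \eqref{Wreal}. On the band, $\xi$ is imaginary, so \eqref{Wreal} gives $\overline{\vm_1}=\sg i\vm_2$ and $\overline{\vm_2}=\sg i\vm_1$. Thus on the band
\[
\overline{\vm_1\pm\vm_2}=\pm\sg i\,(\vm_1\pm\vm_2),\qquad \overline{\psi_a^{\pm1/4}}=\mp\sg i\,\psi_a^{\pm1/4}.
\]
Hence $\bE_\pm$ are real on both sides of $a$. They are $O(|z-a|^{-1/2})$ uniformly in $N$, by Lemma \ref{Mlem}. So they extend analytically to $D_a$, and they are uniformly bounded by the maximum principle.

We have $\det(\bE_+,\bE_-)=2\sg i\det\bM\ne0$, and the Wronskian of $A_+$ and $A_-$ is a nonzero constant. Therefore $(\bG[A_+],\bG[A_-])$ is analytic and invertible in $D_a$. Its columns are conjugate on $\R$, as are those of $(\vf_+,\vf_-)$. So $\bX_a$ is symmetric.

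We now use two classical formulae \cite[Chapter 11]{Ol}. The first is
\begin{equation}\label{airy}
2\sqrt\pi\,\big(\zeta^{1/4}A(\zeta),\ \zeta^{-1/4}A'(\zeta)\big)=e^{-\xi}\big[(1,-1)+O(\xi^{-1})\big],\qquad\zeta\to\infty,
\end{equation}
for $A=\Ai$, uniformly in closed subsectors of $|\arg\zeta|<\pi$. The second is the connection formula, which we write as
\[
A_-(\zeta)=e^{\sg\pi i/3}\Ai(e^{-2\sg\pi i/3}\zeta),\qquad A_+(\zeta)=e^{-\sg\pi i/3}\Ai(e^{-4\sg\pi i/3}\zeta).
\]
Together they show that \eqref{airy} holds for $A=A_+$ when $\pi/2\le\sg\arg\zeta\le\pi$. They also show that for $A=A_-$ and $0\le\sg\arg\zeta\le\pi$ the left side of \eqref{airy} is $\sg i\,e^{\xi}[(1,1)+O(\xi^{-1})]$. On $F$ we have $\xi^{-1}=O(N^{-1})$, so
\[
\bG[A]=e^{-\xi}\big(\vm_1+O(N^{-1})\big),\qquad \bG[A_-]=\sg i\,e^{\xi}\big(\vm_2+O(N^{-1})\big),
\]
with $A=\Ai$ in the case \eqref{ceY} and $A=A_+$ in the case \eqref{ceb}. The inverse of $(\vm_1,\vm_2)$ is bounded on $F$, so in both cases
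\[
(\bG[A],\bG[A_-])=(\I+O(N^{-1}))\bW .
\]
Since $\vf_\pm=\bX_a\bG[A_\pm]$ and $\vp=\bX_a\bG[\Ai]$, this proves \eqref{ceY} and \eqref{ceb}.

The argument used only \eqref{psiS}, \eqref{fpm}, \eqref{Wreal}, the bound on $\bM$, and the fact that $\det\bM=\pm i$. By Lemma \ref{duality} it applies to the dual data at an edge of a saturated region.
\end{proof}

\section{Gluing the Quotients}\label{glue}

Fix $\de>0$ with $3\de$ less than the radius of every $D_a$. Cover $\R$ by finitely many open intervals $B_k$. For each edge $a$ take $(a-2\de,a+2\de)$. For each band, void and saturated region take the set of its points at distance more than $\de$ from the edges. For $0<\ep<\de$, the closed upper half-plane is then covered by the sets
\[
U_k=\{x\in B_k,\ 0\le y<2\ep\}\quad(k\ge1),\qquad U_0=\{y>\ep\}.
\]
Put $\bX_0=\bX_\out$, and for $k\ge1$ choose $\bX_k$ according to the type of $B_k$:
\begin{center}
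\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
band & void & edge of a void & saturated & edge of a saturated region\\ \hline
$\bX_\band$ & $\bX_\void$ & $\bX_a$ & $\hat\bX_\void$ & $\hat\bX_a$
\end{tabular}
\end{center}
Each $\bX_k$ is symmetric on $U_k$.

Next fix $\ep$ so small that, for some $c>0$, the following three conditions and their duals hold.
\begin{enumerate}
\item[(a)] If $B_k$ belongs to a void, then $\Re S\le-c\log(2+|z|)$ on $U_k$.
\item[(b)] If $B_k$ belongs to a band or to an edge of a void, then $\Re\hat S\ge c$ on $U_k\cap U_0$.
\item[(c)] If $a$ is an edge of a void, then $\Re\psi_a\le0$ on the overlap of the rectangle of $a$ with that of the adjacent band.
\end{enumerate}
Every sufficiently small $\ep$ will do. Condition (a) follows from \eqref{gaps}, \eqref{far} and continuity, and (c) follows from continuity. Condition (b) follows from \eqref{poisson}, because $\Re\hat S\ge0$ and $\hat\rho>0$ on the closure of $B_k$, which is compact. The dual conditions follow in the same way. From now on, constants may depend on $\de$ and $\ep$, but not on $N$ or $z$.

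\begin{lem}\label{overlap}
Let $\eta(z)=N^{-1}(1+|z|)^{-4}$. For large $N$, we have $\bX_k=\bX_m(\I+O(\eta))$ on every overlap $U_k\cap U_m$.
\end{lem}

\begin{proof}
Write $\bX\approx\bX'$ for $\bX=\bX'(\I+O(\eta))$. For large $N$ this relation is symmetric and transitive. The overlaps of distinct sets stay away from the edges, so $\bM^{\pm1}$ are bounded on them. On $U_0$ we have $|\la|\le e^{-\pi\ep N}$.

Consider first the rectangles of bands, voids and edges of voids. On their overlaps with $U_0$ we have $\bX_\out\approx\bY$ by \eqref{co}. Here we use (b) for bands and edges, and (a) together with $\Re\hat S\ge-\Re S$ for voids. Furthermore:
\begin{itemize}
\item $\bX_\band\approx\bY$ on the overlap of a band rectangle with $U_0$, by \eqref{cb} and the dual of (b);
\item $\bX_\void\approx\bY$ on the whole of a void rectangle, by \eqref{cv} and (a);
\item $\bX_a\approx\bY$ on the overlaps of an edge rectangle with $U_0$ and with the void rectangle, by \eqref{ceY};
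\item $\bX_a\approx\bX_\band$ on its overlap with the band rectangle, by \eqref{ceb} and (c).
\end{itemize}
This settles all overlaps among these rectangles and $U_0$. The remaining overlaps are settled by the dual statements. Indeed, they are bounded sets, so \eqref{cd} gives $\hat\bX_\band=\bX_\band$ on them and, inside $U_0$, $\hat\bX_\out\approx\bX_\out$.
\end{proof}

\begin{prop}\label{main}
For every $k\ge0$, $\bX_k=\I+O(N^{-1})$ uniformly on $U_k$. Moreover, as $z\to+i\infty$ along the imaginary axis,
\begin{equation}\label{Xexp}
\bX_\out(z)=\I+\frac{\mathbf C_1}z+\frac{\mathbf C_2}{z^2}+O(z^{-3}),\qquad\text{with } \mathbf C_1,\mathbf C_2=O(N^{-1}).
\end{equation}
\end{prop}

\begin{proof}
Extend each $U_k$ and $\bX_k$ by reflection. We get analytic functions on an open cover of $\C$, and Lemma \ref{overlap} still holds. Take a smooth partition of unity on $\R$ subordinate to the intervals $B_k$. Multiply its members by a cutoff in $y$ which is supported in $(-2\ep,2\ep)$ and equals $1$ near $[-\ep,\ep]$. Call the products $\chi_k$, and let $\chi_0=1-\sum_{k\ge1}\chi_k$. These functions do not depend on $N$, and their gradients are bounded and vanish for $|y|\ge2\ep$. Put
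\[
\bX=\sum_{k\ge0}\chi_k\bX_k .
\]

The matrix $\bX$ is smooth on $\C$. We claim that, for fixed large $N$, it tends to $\I$ at infinity. Let $z\to\infty$ with $y\ge0$ and $\dist(z,L_N)\ge\frac1{4N}$. Then $\cot(\pi Nz)$ is bounded. By \eqref{Tinf} and \eqref{far}, both
\[
\bX_\out=\bT\bM^{-1}\qquad\text{and}\qquad
\bX_\void=\bT\begin{pmatrix}1&-\frac i2e^{2NS}\cot(\pi Nz)\\0&1\end{pmatrix}\bM^{-1}
\]
tend to $\I$. The omitted disks about the nodes are covered by the maximum principle applied to $\bX_\void-\I$. This proves the claim, and so $\|\bX\|_\infty<\infty$.

On $U_m$, Lemma \ref{overlap} gives
\[
\bX=\bX_m(\I+O(\eta)),\qquad \dbar\bX=\sum_k(\dbar\chi_k)(\bX_k-\bX_m)=\bX_m\,O(\eta).
\]
Hence $|\dbar\bX|\le C\eta\|\bX\|_\infty$ everywhere. The Cauchy--Pompeiu formula, on disks of radius tending to infinity, gives
\begin{equation}\label{CP}
\bX(z)=\I+\frac1\pi\iint_{|\Im s|<2\ep}\frac{\dbar\bX(s)}{z-s}\,dA(s).
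\end{equation}
The integral of $(1+|s|)^{-4}|z-s|^{-1}$ over the strip is bounded uniformly in $z$. Therefore
\[
\|\bX-\I\|_\infty\le CN^{-1}\|\bX\|_\infty .
\]
For large $N$ this yields $\bX=\I+O(N^{-1})$, and then $\bX_m=\bX(\I+O(\eta))=\I+O(N^{-1})$ on $U_m$.

Finally, $\bX=\bX_\out$ for $y\ge2\ep$, and $\dbar\bX=O(\eta)$. Substituting $\frac1{z-s}=\frac1z+\frac s{z^2}+\frac{s^2}{z^2(z-s)}$ in \eqref{CP} gives \eqref{Xexp}.
\end{proof}

\section{Proof of Theorems \ref{coeff}--\ref{band_sat}}\label{proof}

By conjugation it suffices to treat $\Im z\ge0$. For Theorems \ref{voids}--\ref{satreg} we take $\de$ and $\ep$ so small that the given compact set is covered by $U_0$ and the rectangles of the corresponding type. Recall that $P_N$ is $e^{\frac N2(V+l)}$ times the first entry of $\vp$.

\begin{proof}[Proof of Theorem \ref{voids}]
On $U_0$ and on the void rectangles, \eqref{T} and \eqref{Xdef} give $e^{-Ng}\bP=\bX_k\bM_1$. By Proposition \ref{main} this is $\bM_1+O(N^{-1})$.
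\end{proof}

\begin{proof}[Proof of Theorem \ref{coeff}]
Let $z\to+i\infty$ in $\bT=\bX_\out\bM$. The Laurent coefficients of $\bM$ at infinity are bounded in $N$. So by \eqref{Xexp} the coefficients of $z^{-1}$ and $z^{-2}$ in $\bT$ and in $\bM$ differ by $O(N^{-1})$. We have
\[
\log\ga(z)=\frac\Lambda{4z}+\frac1{8z^2}\sum_{j=1}^q(\be_j^2-\al_j^2)+O(z^{-3}).
\]
Comparing the off-diagonal entries and using \eqref{Tinf}, we get
\[
\frac{h_N}{2\pi Ne^{Nl}}=\frac\Lambda4\,\frac{\Theta(d-u_\infty)}{\Theta(d+u_\infty)}+O(N^{-1}),\qquad
\kappa=\frac\Lambda4\,\frac{\Theta(u_\infty-d)}{\Theta(-u_\infty-d)}+O(N^{-1}).
\]
Both main terms lie between positive constants. This gives the formulae for $h_N$ and $h_{N-1}$, and the product of the two expressions is $\ga_N^2$. By the recurrence relation and \eqref{M},
\[
\frac{\bT_{21}}{\bT_{11}}=\frac{\kappa P_{N-1}}{P_N}=\kappa\Big(\frac1z+\frac{b_{N-1}}{z^2}+\cdots\Big),\qquad
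\frac{\bM_{21}}{\bM_{11}}=\mathrm{const}\cdot\tanh(\log\ga)\,\frac{\Theta(u-d)}{\Theta(u+d)} .
\]
In each expansion divide the coefficient of $z^{-2}$ by that of $z^{-1}$. The two results differ by $O(N^{-1})$, which is the formula for $b_{N-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bands}]
On a band, $S=i\pi\phi$. So by \eqref{Wreal},
\[
\vp=\vf_++\vf_-=\bX_\band(\bW_1+\bW_2)=2\,\bX_\band\Re\big(e^{i\pi N\phi}\bM_1\big),
\]
and $\bX_\band=\I+O(N^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{satreg}]
By \eqref{dual},
\begin{equation}\label{pdual}
\vp=\la\hat\vf_++\la^{-1}\hat\vf_-=\cos(\pi Nz)\,\hat\vp-2i\sin(\pi Nz)\,\hat\vr .
\end{equation}
On $J_j$ we have $(\hat\vp,\hat\vr)=\hat\bX_\void\hat\bW$. Here $\hat\bW_1=O(e^{-N\Re S})$, and $\hat\bW_2=e^{N\Re S}e^{iN\Om_j/2}\bM_1$ is imaginary. Hence
\[
\vp=e^{N\Re S}\,\hat\bX_\void\Big[2\sin(\pi Nx)\Im\big(e^{iN\Om_j/2}\bM_1\big)+O(e^{-2N\Re S})\Big].
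\]
It remains to note that $\hat\bX_\void=\I+O(N^{-1})$, and that $\Re S=L-\frac12(V+l)$ has a positive minimum on the compact set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{band_void}]
Here $e^{NS(a)}=e^{i\Om_{j,N}/2}$. By \eqref{m}, the first entries of $\vm_1$ and $\vm_2$ are $e^{i\Om_{j,N}/2}\mcal_1$ and $\sg e^{-i\Om_{j,N}/2}\mcal_2$. So the first entry of $\bE_\pm$ is $\ecal_\pm$. By \eqref{Xa},
\[
\vp=\bX_a\bG[\Ai]=\sqrt\pi\,\big(N^{1/6}\Ai(\zeta)\,\bX_a\bE_+-N^{-1/6}\Ai'(\zeta)\,\bX_a\bE_-\big).
\]
By Lemma \ref{edgelem} and Proposition \ref{main}, $\bX_a\bE_\pm=\bE_\pm+O(N^{-1})$ for $|z-a|<\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{band_sat}]
By \eqref{satphase} and the dual of \eqref{m}, the first entries of $\hat\vm_1$ and $\hat\vm_2$ are $-e^{-i\Om_{j,N}/2}\mcal_2$ and $-\sg e^{i\Om_{j,N}/2}\mcal_1$. So the first entry of $\hat\bE_\pm$ is $\mp\sg\ecal_\pm$. Also
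\[
\la A_+(\zeta)+\la^{-1}A_-(\zeta)=\bcal_1,\qquad \la A_+'(\zeta)+\la^{-1}A_-'(\zeta)=\bcal_2 .
\]
Substituting $\hat\vf_\pm=\hat\bX_a\hat\bG[A_\pm]$ in \eqref{pdual}, we obtain
\[
\vp=\sqrt\pi\,\big(N^{1/6}\bcal_1\,\hat\bX_a\hat\bE_+-N^{-1/6}\bcal_2\,\hat\bX_a\hat\bE_-\big).
\]
As before, $\hat\bX_a\hat\bE_\pm=\hat\bE_\pm+O(N^{-1})$ for $|z-a|<\ep$, and the first entry gives the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Apt} A. I. Aptekarev, Sharp constants for rational approximations of analytic functions, {\it Sb. Math.} {\bf 193} (2002), 1--72.

\bibitem{BKMM} J. Baik, T. Kriecherbauer, K. T.-R. McLaughlin and P. D. Miller, {\it Discrete Orthogonal Polynomials: Asymptotics and Applications}, Ann. of Math. Studies 164, Princeton University Press, 2007; see also arXiv:math/0310278.

\bibitem{BL} P. Bleher and K. Liechty, Uniform asymptotics for discrete orthogonal polynomials with respect to varying exponential weights on a regular infinite lattice, {\it Int. Math. Res. Not.}, doi:10.1093/imrn/rnq081; arXiv:0909.1985.

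\bibitem{Bor} A. Borodin, Duality of orthogonal polynomials on a finite set, {\it J. Stat. Phys.} {\bf 109} (2002), 1109--1120.

\bibitem{BoB} A. Borodin and D. Boyarchenko, Distribution of the first particle in discrete orthogonal polynomial ensembles, {\it Comm. Math. Phys.} {\bf 234} (2003), 287--338.

\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory, {\it Comm. Pure Appl. Math.} {\bf 52} (1999), 1335--1425.

\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, {\it Ann. of Math.} {\bf 137} (1993), 295--368.

\bibitem{DS} P. D. Dragnev and E. B. Saff, Constrained energy problems with applications to orthogonal polynomials of a discrete variable, {\it J. Anal. Math.} {\bf 72} (1997), 223--259.

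\bibitem{FK} H. M. Farkas and I. Kra, {\it Riemann Surfaces}, 2nd ed., Springer, 1992.

\bibitem{FIK} A. S. Fokas, A. R. Its and A. V. Kitaev, The isomonodromy approach to matrix models in 2D quantum gravity, {\it Comm. Math. Phys.} {\bf 147} (1992), 395--430.

\bibitem{KMM} S. Kamvissis, K. T.-R. McLaughlin and P. D. Miller, {\it Semiclassical Soliton Ensembles for the Focusing Nonlinear Schr\"odinger Equation}, Ann. of Math. Studies 154, Princeton University Press, 2003.

\bibitem{Kui} A. B. J. Kuijlaars, On the finite-gap ansatz in the continuum limit of the Toda lattice, {\it Duke Math. J.} {\bf 104} (2000), 433--462.

\bibitem{Kui2} A. B. J. Kuijlaars, Riemann--Hilbert analysis for orthogonal polynomials, in {\it Orthogonal Polynomials and Special Functions}, Lecture Notes in Math. 1817, Springer, 2003, 167--210.

\bibitem{LW} Y. Lin and R. Wong, Global asymptotics of the discrete Chebyshev polynomials, arXiv:1207.2536.

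\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, The $\dbar$ steepest descent method for orthogonal polynomials on the real line with varying weights, arXiv:0805.1980.

\bibitem{Ol} F. W. J. Olver, {\it Asymptotics and Special Functions}, A K Peters, 1997.

\bibitem{WW} X.-S. Wang and R. Wong, Global asymptotics of the Meixner polynomials, arXiv:1101.4370.

\end{thebibliography}

\end{document}
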